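\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\HH{{\bf H}}
\def\ep{\epsilon}
\def\<{\langle}
\def\>{\rangle}
\def\tr{{\rm tr}\,}
\def\spr{{\rm spr}\,}
\def\hb{\hfill\vrule height0.18cm width0.14cm\medskip}

\title{Dominant masses in linearly stable relative equilibria\\
of the $N$-body problem via tidal estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Moeckel conjectured that a linearly stable relative equilibrium of the Newtonian $N$-body problem has a
dominant mass. This is known for $N\le 4$, while for larger $N$ the available results concern special masses
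or special configurations. In this paper we treat all $N$, all masses $m_1\ge\dots\ge m_N$ and all planar
central configurations. We prove that spectral stability forces $m_k\le CMk^{-3}\log^C(2N/k)$ for every $k$,
where $M$ is the total mass. Thus the cubic law found by Maxwell for Saturn's ring governs every stable
relative equilibrium. It follows that the conjecture holds once a polylogarithmic number of bodies is left
out, and that it holds as stated for large $N$ whenever $m_2\le N^{3-\ep}m_{\lceil N/2\rceil}$. For elliptic
motions we obtain a dominant mass theorem with no restriction on $N$ or on the masses. For every $\ep>0$
there is an $e_*<1$, independent of $N$, such that spectral stability in space for all eccentricities
$e\le e_*$ implies $m_2+\dots+m_N\le\ep m_1$. The original conjecture, which assumes stability of the
circular motion only, is not settled in full.
\end{abstract}

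{\bf Keywords:} $N$-body problem, elliptic relative equilibrium, linear stability, dominant mass conjecture,
central configuration, Carleson estimate.

{\bf AMS Subject Classification}: 70F10, 37J25, 70F15

\section{Introduction and main results}\label{sec:1}

Let $N\ge3$ point masses $m_1\ge m_2\ge\dots\ge m_N>0$, with total mass $M$, move in $\R^3$ under their mutual
attraction. Their positions obey
\begin{equation}\label{newton}
 m_i\ddot q_i=\frac{\partial U}{\partial q_i},\qquad U(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.
\end{equation}
Distinct points $c_1,\dots,c_N\in\R^2$ form a planar {\it central configuration} if for some $\lambda>0$
\begin{equation}\label{cc}
 \lambda c_i=\sum_{j\ne i}m_j\frac{c_i-c_j}{r_{ij}^3},\qquad r_{ij}=|c_i-c_j|,\qquad i=1,\dots,N.
\end{equation}
Identify $\R^2$ with $\C$. If $z(\tau)$ is an orbit of the Kepler problem $\ddot z=-\lambda z/|z|^3$ with
eccentricity $e\in[0,1)$, then $q_i=z(\tau)c_i$ is a periodic solution of (\ref{newton}). In the terminology of
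Meyer and Schmidt (\cite{MS}) it is an {\it elliptic relative equilibrium}, or ERE. For $e=0$ it is a
{\it relative equilibrium}.

The variational equation along an ERE splits into a planar part and a normal part. We call the ERE
{\it stable in the plane} if all Floquet multipliers of the planar part have modulus one, and
{\it stable in space} if this holds for both parts. So stability always means spectral stability, which is
implied by linear stability of the reduced system. When $e=0$ the two notions agree, and we just say
{\it stable}. Our concern is to find out which masses admit such stable motions.

For $N=3$ and $e=0$ the answer goes back to Gascheau (\cite{Ga}, 1843) and Routh (\cite{Rou}, 1875). The
collinear solutions are unstable, and Lagrange's triangle is stable exactly when
$\beta=27(m_1m_2+m_2m_3+m_3m_1)/M^2\le1$, which requires $m_1>24(m_2+m_3)$. Hu, Long and Sun
(\cite{HLS}, 2014) analyzed the triangle for all $(\beta,e)$ by index theory. They proved in particular that the
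stable range of $\beta$ shrinks to $0$ as $e\to1$. See \cite{HW1} for later work on this diagram.

Maxwell (\cite{Max}, 1859) placed $n$ bodies of mass $m$ on a regular polygon around a central body. For
large $n$ he found that this ring is stable when the central mass exceeds about $0.435\,n^3m$, and unstable
otherwise. Rigorous treatments are due to Moeckel (\cite{Mo}) and Roberts (\cite{R2}), and for $e>0$ to Hu,
Long and Ou (\cite{HLO}) and Hu and Wu (\cite{HW2}). Without the central body the polygon is unstable for every
$e$, by Ou and Wang (\cite{OW}).

Such examples led Moeckel to the {\it dominant mass conjecture}, which is Problem 15 in the list of Albouy,
Cabral and Santos (\cite{ACS}). It asserts that in every linearly stable relative equilibrium one body is much
heavier than all the others together, say
\begin{equation}\label{ten}
 m_1\ge10\,(m_2+\dots+m_N).
\end{equation}
As far as we know, the results which cover all configurations of the given masses are the following.

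(i) The conjecture holds for $N=3$, as recalled above.

(ii) It holds for $N=4$, with the optimal constant, by a recent computer-assisted proof of Hu and Wu
(\cite{HW3}).

(iii) Equal masses have no stable relative equilibrium when $N\ge24306$. This was proved by Roberts
(\cite{R1}, 1999), using the sum of the squares of the characteristic exponents.

The general case presents two difficulties. Central configurations are not classified. Moreover an average
over all bodies, as in (iii), may be dominated by a crowd of very light ones and then says little about the
bodies which carry the mass.

Our first result holds for arbitrary masses and configurations. Throughout the paper $C$ denotes positive
absolute constants, which may change from line to line, and $b$ is a fixed positive absolute constant. None of
them depends on $N$.

\begin{theorem}\label{T1}
If the masses $m_1\ge\dots\ge m_N$ admit a stable relative equilibrium, then
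\begin{equation}\label{main}
 \sum_{i=k}^N\Big(\frac{m_i}{M}\Big)^{1/3}\le C\log^b\frac{2N}{k},\qquad k=1,\dots,N.
\end{equation}
In particular
\begin{equation}\label{cubic}
 m_k\le\frac{CM}{k^3}\log^{3b}\frac{2N}{k}\quad\text{for all }k,\qquad\text{and}\qquad
 m_{\lceil N/2\rceil}\le\frac{CM}{N^3}.
\end{equation}
\end{theorem}

Maxwell's ring shows that the bound on the median mass is sharp up to the constant, and that the exponent
$1/3$ cannot be lowered. Up to a numerical factor, $(m_i/M)^{1/3}$ is the Hill radius of the $i$-th body in
units of the {\it corotation radius} $(M/\lambda)^{1/3}$. So (\ref{main}) says that the Hill spheres of a stable
system, laid end to end, cover the corotation circle at most a polylogarithmic number of times.

\begin{corollary}\label{C1}
Suppose that the masses admit a stable relative equilibrium.

(i) We have $M\le Cm_1\log^{2b}N$, and $m_1\ge10\sum_{i>k}m_i$ for some $k\le C\log^{3b}N$.

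(ii) With $\Gamma=m_2/m_{\lceil N/2\rceil}$ we have
$$ \frac{m_2+\dots+m_N}{M}\le\frac{C}{N^2}\min\{\Gamma,\ \Gamma^{2/3}\log^bN\}. $$
Hence for each $\ep>0$ and all sufficiently large $N$, inequality (\ref{ten}) holds whenever
$\Gamma\le N^{3-\ep}$.
\end{corollary}

For identical satellites $m_2=\dots=m_N$, part (ii) shows that no configuration improves the mass ratio of
Maxwell's ring by more than a constant factor.

We turn to elliptic motions. In the plane the same law holds, with logarithms, as soon as the stable
eccentricities are not very rare.

\begin{theorem}\label{T2}
Let $0<e_0<1$. Given a planar central configuration, let $\mathcal E$ be the set of $e\in[0,e_0]$ for which its
ERE is stable in the plane. If the Lebesgue measure $|\mathcal E|$ is positive, then
$$ \sum_{i=1}^N\Big(\frac{m_i}{M}\Big)^{1/3}\le C(e_0)\Big(\frac{\log N}{|\mathcal E|}\Big)^b, $$
where $C(e_0)$ depends only on $e_0$.
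\end{theorem}

In space the dependence on $N$ disappears, and a single dominant body emerges.

\begin{theorem}\label{T3}
Suppose that the ERE of a planar central configuration of $N\ge3$ bodies is stable in space for every
$e\in[0,e_0]$, where $0<e_0<1$.

(i) We have $\sum_{i=1}^N(m_i/M)^{1/3}\le Ce_0^{-2b}$. In particular $M\le Ce_0^{-3b}m_1$.

(ii) For every $\ep>0$ there is an $e_*<1$, depending only on $\ep$, such that $e_0\ge e_*$ implies
$$ m_2+\dots+m_N\le\ep\,m_1\qquad\text{and}\qquad
   \big|(\lambda/M)^{1/3}r_{1i}-1\big|\le\ep\quad\text{for }i=2,\dots,N. $$
\end{theorem}

Thus the only families which stay stable up to high eccentricity consist of one dominant body and a light
coorbital ring. This extends the conclusion of \cite{HLS} on the limit $e\to1$ to families of EREs with any
number of bodies.

The three theorems rest on one inequality, which involves no stability assumption. Define the
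{\it tidal sum} of the $i$-th body by
\begin{equation}\label{tidal}
 a_i=\frac1\lambda\sum_{j\ne i}\frac{m_j}{r_{ij}^3}.
\end{equation}

\begin{theorem}\label{T4}
There is an absolute constant $p>0$ such that every planar central configuration satisfies
$$ \sum_{i=1}^N\frac{m_i^{1/3}}{(1+a_i)^p}\le CM^{1/3}. $$
\end{theorem}

We shall take $b=2p$. The idea behind Theorem \ref{T4} is the following. Bodies with bounded tidal sums are
separated by their Hill radii, and comparing areas would bound $\sum m_i^{2/3}$. But at every scale they also lie
near the critical set of the smoothed effective potential. The Laplacian of this potential is positive away from
the masses, so the critical set is essentially one-dimensional and we may compare lengths instead. We make this
precise by a stopping time argument with a Carleson estimate, a technique borrowed from the theory of uniformly
rectifiable sets (cf. \cite{DS}).

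It then remains to bound the tidal sums. For $e=0$ we replace the quadratic trace of \cite{R1} by an exponential
one, which controls every body at the price of a logarithm. Theorem \ref{T2} follows by making $e$ complex, in
the spirit of Herman's subharmonicity method (\cite{He}). Theorem \ref{T3} uses parametric resonance in the
normal direction, and its last step uses the hyperbolicity theorem of \cite{HLS}.

\begin{remark}\normalfont
We do not prove (\ref{ten}) for all $N$ and all masses from the stability of the circular motion alone.
Theorem \ref{T1} has the original hypothesis but loses logarithms, while Theorem \ref{T3} has the full conclusion
under a stronger hypothesis. The constants $C$ and $p$ are effective but large, and $e_*$ is obtained by
compactness.
\end{remark}

The plan of the paper is this. In \S\ref{sec:2} we set up the linearized equations. In \S\ref{sec:3} we prove the
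exponential bound, and in \S\ref{sec:4} Theorem \ref{T4}. Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1}
are derived in \S\ref{sec:5}. The two parts of Theorem \ref{T3} are proved in \S\ref{sec:6} and \S\ref{sec:7}.
Some comments and open questions are collected in \S\ref{sec:8}.

\section{Preliminaries}\label{sec:2}

Rescaling masses, lengths and time changes neither the multipliers nor the numbers $a_i$ and $m_i/M$. From now
on we assume
$$ M=1,\qquad\lambda=1. $$
Note that (\ref{cc}) implies $\sum m_ic_i=0$.

\subsection{Two operators attached to a central configuration}

We equip $\R^N$, $(\R^2)^N$ and their complexifications with the mass inner product
$\<x,y\>=\sum m_i\,x_i\cdot\bar y_i$. Let $J$ rotate every component of $(\R^2)^N$ by $\pi/2$. With
$n_{ij}=(c_i-c_j)/r_{ij}$, define self-adjoint operators $A$ on $\R^N$ and $K$ on $(\R^2)^N$ by
\begin{equation}\label{AK}
 (A\zeta)_i=\sum_{j\ne i}\frac{m_j}{r_{ij}^3}(\zeta_i-\zeta_j),\qquad
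 (Kx)_i=x_i+\sum_{j\ne i}\frac{m_j}{r_{ij}^3}(3n_{ij}n_{ij}^T-I_2)(x_i-x_j).
\end{equation}
The operator $A$ is nonnegative. We write its largest eigenvalue as $1+\kappa$.

\begin{lemma}\label{L2.1}
(i) We have $\kappa\ge0$ and $a_i\le(1+\kappa)(1-m_i)$ for every $i$.

(ii) There are orthonormal vectors $\xi_1,\dots,\xi_N$ with $\<K\xi_i,\xi_i\>\ge1+a_i/2$.

(iii) The largest eigenvalue of $K$ equals $\|K\|$.
\end{lemma}

{\bf Proof.} (i) By (\ref{cc}), $A$ fixes the two coordinate vectors of the configuration, so $\kappa\ge0$. Let
$\zeta_j=\delta_{ij}-m_i$. Since $A$ annihilates constants, $\<A\zeta,\zeta\>=m_ia_i$, while
$\|\zeta\|^2=m_i(1-m_i)$.

(ii) The $i$-th diagonal $2\times2$ block of $K$ has trace $2+a_i$. Take for $\xi_i$ a unit eigenvector for its
larger eigenvalue, extended by zero.

(iii) By (\ref{AK}) we have $K+J^{-1}KJ=2I+A\otimes I_2>0$. Testing this on an eigenvector for the smallest
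eigenvalue of $K$ shows that the sum of the smallest and the largest eigenvalue is positive. \hb

\subsection{The linearized system along an ERE}

Let $t$ be the true anomaly, and put $\rho_e(t)=(1+e\cos t)^{-1}$. Write the planar variation of $q_i$ as
$z\,x_i$ and its normal variation as $|z|\zeta_i$. The variational equation of (\ref{newton}) then takes the
standard form (cf. \cite{MS}, \cite{HOT})
\begin{align}
 x''+2Jx'&=\rho_e(t)Kx,\label{planar}\\
 \zeta''+\zeta&=\rho_e(t)(I-A)\zeta.\label{normal}
\end{align}
We denote by $\gamma_e(2\pi)$ the monodromy matrix of (\ref{planar}). Translations and similarities of the
configuration span invariant subspaces on which all multipliers equal $1$. So it makes no difference for spectral
stability whether we remove them, and we keep them. For $e=0$, equation (\ref{normal}) reads $\zeta''=-A\zeta$,
and all its multipliers have modulus one.

\subsection{The elliptic Lagrangian solutions}

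For Lagrange's triangle, the essential part of (\ref{planar}) is the following system on $\R^2$
(\cite{MS}; \cite{HLS}, \S2.3):
\begin{equation}\label{lag}
 x''+2Jx'=\rho_e(t)\,{\rm diag}\Big(\frac{3+\sqrt{9-\beta}}2,\ \frac{3-\sqrt{9-\beta}}2\Big)x.
\end{equation}

\begin{theorem}\label{THLS} {\rm (Hu--Long--Sun, \cite{HLS}, Theorem 1.7)}
Let $0<\beta\le9$. If $e<1$ is close enough to $1$, then (\ref{lag}) has no multiplier of modulus one.
\end{theorem}

\section{An exponential bound for the tidal sums}\label{sec:3}

Let $\alpha$ be the largest real part of a root $\nu$ of $\det(\nu^2+2\nu J-K)$. These $4N$ roots are the
characteristic exponents of (\ref{planar}) for $e=0$. Their sum is zero. Thus $\alpha\ge0$, and the relative
equilibrium is stable if and only if $\alpha=0$.

\begin{proposition}\label{P3}
Every planar central configuration satisfies
\begin{equation}\label{expbound}
 \sum_{i=1}^N\exp(\sqrt{a_i}/8)\le24N\exp(\alpha/5),\qquad \|K\|^{1/2}\le\alpha+5\log(24N).
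\end{equation}
\end{proposition}

{\bf Proof.} Let $k_1,\dots,k_{2N}$ be the eigenvalues of $K$. Let $W$ be a square root of $K$ which is diagonal
in an orthonormal eigenbasis, with real or purely imaginary entries $\sqrt{k_j}$. Set
$$ Z=\begin{pmatrix}0&W\\W&0\end{pmatrix},\qquad E=\begin{pmatrix}0&0\\0&-2J\end{pmatrix}. $$
Then $Z$ is normal with eigenvalues $\pm\sqrt{k_j}$, and $\|E\|=2$. Moreover
$\det(\nu-Z-E)=\det(\nu^2+2\nu J-K)$. With $\tau=1/5$ this gives
\begin{equation}\label{3a}
 |\tr\exp(\tau(Z+E))|\le4N\exp(\alpha/5).
\end{equation}

Let $\varphi(s)=2\cosh(\tau\sqrt{\max\{s,0\}})$ and $\Theta=\sum_j\varphi(k_j)$. Then $\Theta$ is the trace norm
of $\exp(\tau Z)$. A negative $k_j$ contributes $2$ to $\Theta$ and at least $-2$ to the trace, so
\begin{equation}\label{3b}
 \tr\exp(\tau Z)\ge\Theta-8N.
\end{equation}
Iterating Duhamel's formula gives
$$ \exp(\tau(Z+E))-\exp(\tau Z)=\sum_{n\ge1}\int\exp(s_0Z)E\exp(s_1Z)\cdots E\exp(s_nZ)\,ds_1\cdots ds_n, $$
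where the integral runs over the simplex $s_j\ge0$, $s_0+\dots+s_n=\tau$, of volume $\tau^n/n!$. As $Z$ is
normal, the Schatten norm of $\exp(sZ)$ with exponent $\tau/s$ equals $\Theta^{s/\tau}$. By H\"older's inequality
for these norms, the trace of the integrand has modulus at most $2^n\Theta$. Hence
\begin{equation}\label{3c}
 |\tr\exp(\tau(Z+E))-\tr\exp(\tau Z)|\le(\exp(2/5)-1)\Theta\le\Theta/2.
\end{equation}
From (\ref{3a})--(\ref{3c}) we obtain $\Theta\le24N\exp(\alpha/5)$.

The second claim now follows from Lemma \ref{L2.1}(iii). The function $\varphi$ is convex and nondecreasing, so
Lemma \ref{L2.1}(ii) and Jensen's inequality give
$$ \sum_i\varphi(1+a_i/2)\le\sum_i\<\varphi(K)\xi_i,\xi_i\>\le\Theta. $$
Since $5\sqrt2<8$, the first claim follows. \hb

\section{A multiscale inequality for central configurations}\label{sec:4}

This section contains the proof of Theorem \ref{T4}.

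\subsection{The smoothed force field}

On $\R^2\times\R$ we use the norm $\|(y,r)\|=|y|+|r|$. Let $\HH=\R^2\times[0,\infty)$, and define
$g(y,r)=y/(|y|+r)^3$ on $\HH\setminus\{0\}$. At $u=(y,r)$ we have
\begin{equation}\label{dg}
 \partial_yg=\frac{I_2}{\|u\|^3}-\frac{3}{\|u\|^4}\,\frac{yy^T}{|y|},\qquad\partial_rg=-\frac{3y}{\|u\|^4},
\end{equation}
and $y\mapsto yy^T/|y|$ is Lipschitz. So $|g(u)|\le\|u\|^{-2}$, and the total derivative $g'$ satisfies
\begin{equation}\label{g1}
 |g'(u)|\le\frac{C}{\|u\|^3},\qquad
 |g'(u)-g'(u_0)|\le\frac{C\|u-u_0\|}{\|u_0\|^4}\quad\text{if }\|u-u_0\|\le\frac{\|u_0\|}2.
\end{equation}
It follows that
\begin{equation}\label{g2}
 |g(u)-g(\tilde u)|\le C\|u-\tilde u\|\,\min\{\|u\|,\|\tilde u\|\}^{-3}.
\end{equation}
Indeed, one uses the bound on $g'$ if $\|u-\tilde u\|$ is less than half of the minimum, and the bound on $g$
otherwise.

In this section $z=(x,r)$ denotes a point of $\HH$, regarded as a position $x$ observed at scale $r$. Put
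$d_j(z)=|x-c_j|+r$, and for $r>0$ define
$$ G(z)=x-\sum_jm_jg(x-c_j,r),\qquad F(z)=1+\sum_j\frac{m_j}{d_j(z)^3},\qquad
   \delta(z)=\sum_j\frac{m_jr}{d_j(z)^4}. $$
Thus $G$ is the smoothed force in the rotating frame, $F$ is the smoothed tidal strength, and
$\delta=-r\partial_rF/3$ is the part of $F$ produced at scale $r$. By (\ref{dg}) and (\ref{g1}),
\begin{equation}\label{div}
 \delta\le F,\qquad|G'|\le CF,\qquad{\rm div}_xG=1+F-3\delta.
\end{equation}

We write $z\preceq z_0$ if $|x-x_0|\le\frac34(r_0-r)$. In this case
\begin{equation}\label{cone}
 d_j(z_0)-d_j(z)\ge\tfrac14(r_0-r)\ge\tfrac17\|z-z_0\|\qquad\text{for all }j,
\end{equation}
and so $F(z)\ge F(z_0)$. The next lemma says that $G$ is almost affine as long as $F$ has hardly grown.

\begin{lemma}\label{L4.1}
There is an absolute constant $C_1$ such that for $z,\tilde z\preceq z_0$ with positive scales,
$$ |G(z)-G(\tilde z)-G'(z_0)(z-\tilde z)|\le C_1\|z-\tilde z\|\,\big(F(z)+F(\tilde z)-2F(z_0)\big). $$
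\end{lemma}

{\bf Proof.} It suffices to treat the term of a single body, which we translate to the origin. Let
$d=\min\{\|z\|,\|\tilde z\|\}$ and $d_0=\|z_0\|$. By (\ref{cone}) it is enough to show
$$ |g(z)-g(\tilde z)-g'(z_0)(z-\tilde z)|\le C\|z-\tilde z\|\,(d^{-3}-d_0^{-3}). $$
If $d\le\frac{13}{14}d_0$, then $d^{-3}\le C(d^{-3}-d_0^{-3})$, and the claim follows from (\ref{g1}) and
(\ref{g2}). Otherwise (\ref{cone}) shows that the segment from $z$ to $\tilde z$ lies within distance
$7(d_0-d)\le d_0/2$ of $z_0$. On this segment (\ref{g1}) gives
$|g'-g'(z_0)|\le C(d_0-d)d_0^{-4}\le C(d^{-3}-d_0^{-3})$, and we integrate along it. \hb

\subsection{Balanced squares}

By a {\it square} we mean a half-open dyadic square $Q\subset\R^2$ of side $r_Q\le1$. Let $x_Q$ be its center and
$z_Q=(x_Q,r_Q)$. We write $F(Q)$ for $F(z_Q)$, and likewise for $G$, $\delta$ and $d_j$. If $P\subset Q$, then
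$|x_P-x_Q|\le(r_Q-r_P)/\sqrt2$. Hence $z_P\preceq z_Q$ and $F(P)\ge F(Q)$.

To the $i$-th body we attach the square $P_i$ which contains $c_i$ and satisfies
\begin{equation}\label{Pi}
 1+a_i\le m_i/r_{P_i}^3<8(1+a_i).
\end{equation}

\begin{lemma}\label{L4.2}
There is an absolute constant $C_0$ for which the following statements hold.

(i) If $P\subset Q$ and $r_Q=2^tr_P$ with $t\ge1$, then
$\frac38\delta(Q)\le F(P)-F(Q)\le C_016^t\delta(Q)$.

(ii) If moreover $t=1$, then $|G(P)-G(Q)|\le C_0r_QF(Q)$.

(iii) For every $i$ we have $F(P_i)\le9(1+a_i)$ and $|G(P_i)|\le C_0r_{P_i}F(P_i)$.
\end{lemma}

{\bf Proof.} By (\ref{cone}) and the triangle inequality, $r_Q/8\le d_j(Q)-d_j(P)\le2r_Q$. Since
$d_j(P)\ge r_P$, we also have $d_j(Q)\le3\cdot2^td_j(P)$. Now (i) follows from the mean value theorem for
$d^{-3}$, and (ii) from (\ref{g2}).

For (iii) let $r=r_{P_i}$. Then $r\le d_i(P_i)\le2r$. Since $(c_i,0)\preceq z_{P_i}$, we have $d_j(P_i)\ge r_{ij}$
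for $j\ne i$. So (\ref{Pi}) gives $(1+a_i)/8\le F(P_i)\le9(1+a_i)$. Equation (\ref{cc}) reads
$c_i-\sum_{j\ne i}m_jg(c_i-c_j,0)=0$. Subtracting it from $G(P_i)$ and using (\ref{g2}), we get
$$ |G(P_i)|\le r+m_ir^{-2}+Cra_i\le Cr(1+a_i)\le CrF(P_i). $$
This proves the lemma. \hb

We call a square $Q$ {\it balanced} if $|G(Q)|\le4C_0r_QF(Q)$. All the squares $P_i$ are balanced. This is the
only place in the proof where the central configuration equation enters.

\begin{lemma}\label{L4.3}
Let $Q\subset V$ and $r_V=2^tr_Q$ with $t\ge0$. Suppose that $Q$ is balanced and that no square $V'$ with
$Q\subsetneq V'\subset V$ is balanced. Then
$$ F(Q)\ge(3/2)^t\max\Big\{F(V),\ \frac{|G(V)|}{4C_0r_V}\Big\}. $$
\end{lemma}

{\bf Proof.} The case $t=0$ is the definition. If $V'$ is not balanced and $P$ is one of its four children, then
$|G(P)|\ge\frac34|G(V')|$ by Lemma \ref{L4.2}(ii). So $|G|/r$ grows at least by the factor $3/2$ at each step from
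$V$ to $Q$. For $t\ge1$ this gives
$$ 4C_0F(Q)\ge|G(Q)|/r_Q\ge(3/2)^t|G(V)|/r_V\ge(3/2)^t\,4C_0F(V), $$
as required. \hb

\subsection{A Carleson estimate}

Put $\eta=\min\{1,C_1^{-1}\}/16$, and define the weight of a square by $w(P)=r_P\,\delta(P)/F(P)$.

\begin{lemma}\label{L4.4}
Let $Q$ be a square, and let $\mathcal S$ be a finite family of balanced squares $P\subset Q$ with
$F(P)\le(1+\eta)F(Q)$. Then $\sum_{P\in\mathcal S}w(P)\le Cr_Q$.
\end{lemma}

{\bf Proof.} Let $T=F(Q)$. Since $w(Q)\le r_Q$, we may assume that $\mathcal S$ contains a proper subsquare of
$Q$. Lemma \ref{L4.2}(i) then gives $3\delta(Q)\le8\eta T\le T/2$, so ${\rm div}_xG(z_Q)\ge T/2$ by (\ref{div}).
The two coordinates play symmetric roles, so we may assume
\begin{equation}\label{trans}
 \partial G_1/\partial x_1\ge T/4\qquad\text{at }z_Q.
\end{equation}

Fix a horizontal line, and let $\mathcal S'$ consist of the members of $\mathcal S$ which meet it. We claim that
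\begin{equation}\label{line}
 \sum_{P\in\mathcal S'}\delta(P)\le CT.
\end{equation}
Let $P_*$ be a square of smallest side in $\mathcal S'$. Given $P\in\mathcal S'$, let $h$ be the horizontal
distance between $x_P$ and $x_{P_*}$. The other two coordinates of $z_P-z_{P_*}$ are at most $r_P$ in modulus.
By (\ref{trans}), (\ref{div}) and Lemma \ref{L4.1},
$$ \frac T4h-CTr_P\le|G'(z_Q)(z_P-z_{P_*})|\le|G(P)|+|G(P_*)|+\frac T8(h+2r_P). $$
Both squares are balanced, so $|G(P)|+|G(P_*)|\le CTr_P$. Therefore $h\le Cr_P$.

This has two consequences. First, $\mathcal S'$ contains at most $C$ squares of each side length. Second, if
$\hat P$ is the square of side $r_P$ containing $P_*$, then $d_j(\hat P)\le Cd_j(P)$ for all $j$, and hence
$\delta(P)\le C\delta(\hat P)$. We apply Lemma \ref{L4.2}(i) to consecutive squares of the chain from $Q$ down to
$P_*$, and obtain
$$ \sum_{P\in\mathcal S'}\delta(P)\le C\sum_{P_*\subset V\subset Q}\delta(V)
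   \le C\Big(\delta(P_*)+\frac83\big(F(P_*)-F(Q)\big)\Big)\le CT. $$
This proves (\ref{line}). Integrating it over the horizontal lines which meet $Q$ gives
$\sum_{P\in\mathcal S}r_P\delta(P)\le CTr_Q$. Since $F(P)\ge T$, the lemma follows. \hb

\subsection{Summation over all scales}

\begin{proposition}\label{P4}
There is an absolute constant $s$ such that $\sum w(P)F(P)^{-s}\le C$, where the sum extends over all balanced
squares.
\end{proposition}

{\bf Proof.} Fix $r_0>0$, and let $\mathcal B$ be the family of balanced squares of side at least $r_0$. It is
finite, because at scales in $[r_0,1]$ the function $F$ is bounded and $|G|\to\infty$ as $|x|\to\infty$. For
$s\ge12$ let $\Sigma=\sum_{P\in\mathcal B}w(P)F(P)^{-s}$. We must bound $\Sigma$ independently of $r_0$.

For $Q\in\mathcal B$ let $Q^*$ be the smallest member of $\mathcal B$ which strictly contains $Q$. If there is
none, we call $Q$ {\it initial} and read $F(Q^*)$ as $0$. Define the interval
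$$ I_Q=\big[\max\{F(Q^*),\ F(Q)/(1+\eta)\},\ F(Q)\big). $$
Let $\tau>0$, and let $P\in\mathcal B$ satisfy $\tau<F(P)\le(1+\eta)\tau$. Take the largest $Q\in\mathcal B$ with
$P\subset Q$ and $F(Q)>\tau$. Then $F(Q^*)\le\tau<F(Q)\le F(P)\le(1+\eta)\tau$. So $\tau\in I_Q$ and
$F(P)\le(1+\eta)F(Q)$. By Lemma \ref{L4.4},
$$ \sum_{P\in\mathcal B:\ \tau<F(P)\le(1+\eta)\tau}w(P)\le C\sum_{Q\in\mathcal B:\ \tau\in I_Q}r_Q. $$
Integration against $\tau^{-s-1}d\tau$ yields
\begin{equation}\label{integ}
 \frac{(1+\eta)^s-1}{s}\,\Sigma\le C\sum_{Q\in\mathcal B}r_Q\int_{I_Q}\tau^{-s-1}d\tau,
\end{equation}
with $C$ independent of $s$. We split the right hand side into two parts.

{\it Non-initial squares.} Let $r_{Q^*}=2^tr_Q$ with $t\ge1$. Lemma \ref{L4.3}, applied to the child of $Q^*$
which contains $Q$, gives $F(Q)\ge(3/2)^{t-1}F(Q^*)$. As $1+\eta\le9/8$, every $\tau\in I_Q$ satisfies
$\tau\ge(4/3)^{t-1}F(Q^*)$. By Lemma \ref{L4.2}(i), the length of $I_Q$ is at most $C_016^t\delta(Q^*)$. There are
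at most $4^t$ squares $Q$ with given $Q^*$ and $t$. So this part is at most
$$ C\sum_{V\in\mathcal B}w(V)F(V)^{-s}\sum_{t\ge1}32^t(3/4)^{(t-1)(s+1)}\le C_2\Sigma. $$
Here $C_2$ is independent of $s\ge12$, because $(4/3)^{13}>32$.

{\it Initial squares.} Let $r_Q=2^{-t}$ with $t\ge0$, and let $V$ be the unit square containing $Q$. Since the
total mass is $1$, we have $|G(V)|\ge|x_V|-1$. Lemma \ref{L4.3} gives $F(Q)\ge C^{-1}(3/2)^t(1+|x_V|)$. So this
part is at most a constant depending only on $s$ times
$$ \sum_{r_V=1}(1+|x_V|)^{-s}\sum_{t\ge0}2^t(2/3)^{ts}<\infty. $$

Now fix $s\ge12$ so large that $((1+\eta)^s-1)/s\ge C_2+1$. Since $\Sigma$ is finite, (\ref{integ}) gives
$\Sigma\le C$. \hb

{\bf Proof of Theorem \ref{T4}.} If $P_i=P$, then $d_i(P)\le2r_P$, and (\ref{Pi}) gives $r_P\le m_i^{1/3}$.
Therefore every square $P$ satisfies
$$ r_P\delta(P)\ge\sum_{i:\,P_i=P}\frac{m_i}{16r_P^2}\ge\frac1{16}\sum_{i:\,P_i=P}m_i^{1/3}. $$
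The squares $P_i$ are balanced and $F(P_i)\le9(1+a_i)$. So Proposition \ref{P4} gives the theorem with $p=s+1$.
\hb

\section{Study on the planar part}\label{sec:5}

\subsection{The circular case}

{\bf Proof of Theorem \ref{T1}.} We first allow any value of the growth rate $\alpha$. Fix $k$ and let
$\Lambda=64(\log(48N/k)+\alpha/5)^2$. By Proposition \ref{P3}, the number of bodies with $a_i>\Lambda$ is at most
$k/2$, hence at most $k-1$. Since the masses are ordered, Theorem \ref{T4} gives
\begin{equation}\label{general}
 \sum_{i=k}^Nm_i^{1/3}\le\sum_{i:\,a_i\le\Lambda}m_i^{1/3}\le C(1+\Lambda)^p
 \le C\Big(\alpha+\log\frac{2N}k\Big)^b.
\end{equation}
For $\alpha=0$ this is (\ref{main}). The sum starting at $\lceil k/2\rceil$ contains at least $k/2$ terms which are
not smaller than $m_k^{1/3}$. This gives (\ref{cubic}). \hb

{\bf Proof of Corollary \ref{C1}.} Let $H=\sum m_i^{1/3}$, so that $1\le H\le C\log^bN$. From
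$1=\sum m_i\le m_1^{2/3}H$ we get
\begin{equation}\label{m1}
 m_1\ge H^{-3/2}.
\end{equation}
Also $m_i\le(H/i)^3$, and hence $\sum_{i>k}m_i\le H^3/(2k^2)$. The choice $k=\lceil3H^{9/4}\rceil$ proves (i).
For (ii), we have $m_2\le C\Gamma N^{-3}$ by (\ref{cubic}), and
$\sum_{i\ge2}m_i\le\min\{Nm_2,\ m_2^{2/3}H\}$. \hb

\subsection{Complex eccentricities}

The matrix $\gamma_e(2\pi)$ is holomorphic in $e$ on the unit disc. For such $e$ let
$\sigma_e(t)=(1+e\cos t)^{-1/2}$, with the principal branch. As $1+e\cos t$ has positive real part,
$|{\rm Im}\,\sigma_e|\le{\rm Re}\,\sigma_e$. Put $y=\|K\|^{1/2}\ge1$, and denote the spectral radius by ${\rm spr}$.

\begin{lemma}\label{L5.1}
For $|e|<1$ we have
$$ \log\spr\gamma_e(2\pi)\le y\,{\rm Re}\int_0^{2\pi}\sigma_e\,dt+\int_0^{2\pi}|\sigma_e'/\sigma_e|\,dt. $$
\end{lemma}

{\bf Proof.} Write $\sigma=\sigma_e$. The periodic change of variables $u=y\sigma x$, $v=x'$ does not affect the
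multipliers, and turns (\ref{planar}) into
$$ u'=(\sigma'/\sigma)u+y\sigma v,\qquad v'=(\sigma/y)Ku-2Jv. $$
Since $J$ is skew-adjoint,
$$ \tfrac12(\|u\|^2+\|v\|^2)'={\rm Re}(\sigma'/\sigma)\|u\|^2+y\,{\rm Re}\<(\bar\sigma+\sigma K/y^2)u,v\>. $$
The spectrum of $K/y^2$ lies in $[-1,1]$. Hence
$\|\bar\sigma+\sigma K/y^2\|\le\max|\bar\sigma\pm\sigma|=2\,{\rm Re}\,\sigma$, and the right hand side is at most
$(|\sigma'/\sigma|+y\,{\rm Re}\,\sigma)(\|u\|^2+\|v\|^2)$. Gronwall's inequality completes the proof. \hb

{\bf Proof of Theorem \ref{T2}.} In this proof the constants may depend on $e_0$. Let $e_1=(1+e_0)/2$ and
$\Delta=\{e\in\C:|e|<e_1\}$. The logarithm of the spectral radius of a holomorphic matrix function is subharmonic
(Vesentini's theorem, \cite{Ra}, \S6.4). By Lemma \ref{L5.1} there is a constant $C_3$ such that
$$ \phi(e)=y\,{\rm Re}\int_0^{2\pi}\sigma_e\,dt+C_3-\log\spr\gamma_e(2\pi) $$
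is nonnegative, continuous and superharmonic on $\Delta$. Proposition \ref{P3} gives
$$ \phi(0)=2\pi(y-\alpha)+C_3\le C\log N. $$
For real $e$ we have $\int_0^{2\pi}\sigma_e\,dt\ge2\pi$ by Jensen's inequality. So $\phi\ge2\pi y$ on $\mathcal E$.

We claim that $\int_0^{e_0}\phi(e)\,de\le C\phi(0)$. By the Riesz decomposition, $\phi$ is the sum of a nonnegative
harmonic function and an integral of Green functions $\mathcal G(\cdot,\xi)$ of $\Delta$ against a positive
measure. It suffices to check the claim for each of these functions. For the harmonic function, and for
$\mathcal G(\cdot,\xi)$ with $|\xi|\ge(e_0+e_1)/2$, it follows from Harnack's inequality. For the remaining $\xi$,
the value $\mathcal G(0,\xi)$ is bounded below and $\int_0^{e_0}\mathcal G(e,\xi)\,de$ is bounded above. The claim
is proved.

We conclude that $y|\mathcal E|\le C\log N$. By Lemma \ref{L2.1}(ii) we have $1+a_i\le2y^2$ for all $i$, and
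Theorem \ref{T4} finishes the proof. \hb

\section{Study on the normal part}\label{sec:6}

Recall that $1+\kappa$ is the largest eigenvalue of $A$. Along a corresponding eigenvector, (\ref{normal}) becomes
the Hill equation
\begin{equation}\label{hill}
 \zeta''+\Omega_e(t)\zeta=0,\qquad\Omega_e=1+\kappa\rho_e.
\end{equation}
Its stability was studied via index theory by Hu, Ou and Tang (\cite{HOT}). We need the following estimate, which
we prove directly.

\begin{proposition}\label{P6}
Suppose that the multipliers of (\ref{hill}) have modulus one for every $e\in[0,e_0]$. Then $\kappa\le Ce_0^{-4}$.
Moreover there is an absolute constant $\bar e<1$ such that $\kappa\le4(1-e_0)^{1/4}$ if $e_0\ge\bar e$.
\end{proposition}

We may assume $\kappa>0$. Let $u_e$ and $v_e$ be the solutions of (\ref{hill}) with initial data $(1,0)$ and
$(0,1)$ at $t=0$. The proof of the next lemma is Ince's classical argument against coexistence (cf. \cite{MW}).

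\begin{lemma}\label{L6}
If $0<e<1$, then $u_e(\pi)$ and $v_e'(\pi)$ are not both zero.
\end{lemma}

{\bf Proof.} Otherwise both solutions are antiperiodic, because $\Omega_e$ is even about $0$ and about $\pi$. Expand
$$ u_e''+u_e=\sum_{n\ge0}f_n\cos(n+\tfrac12)t,\qquad v_e''+v_e=\sum_{n\ge0}\tilde f_n\sin(n+\tfrac12)t. $$
The equation $(1+e\cos t)(\zeta''+\zeta)+\kappa\zeta=0$ shows that neither sequence vanishes identically, and that
both satisfy
$$ \frac e2(f_{n-1}+f_{n+1})+\Big(1+\frac{\kappa}{1-(n+\frac12)^2}\Big)f_n=0,\qquad n\ge0, $$
with $f_{-1}=f_0$ and $\tilde f_{-1}=-\tilde f_0$. So $f_n\tilde f_{n-1}-f_{n-1}\tilde f_n$ is independent of $n$.
It tends to $0$ as $n\to\infty$, and it equals $-2f_0\tilde f_0$ for $n=0$. Thus $f_0=0$ or $\tilde f_0=0$. The
recurrence then makes the corresponding sequence vanish, a contradiction. \hb

{\bf Proof of Proposition \ref{P6}.} Since $\Omega_e$ is even, the monodromy of (\ref{hill}) has trace
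$4u_e(\pi)v_e'(\pi)-2$ (\cite{MW}, Chapter 1). Stability gives $u_e(\pi)v_e'(\pi)\ge0$. By Lemma \ref{L6}, the
sum $u_e(\pi)+v_e'(\pi)$ has a constant sign on $(0,e_0]$. Hence $v_e'(\pi)$ does not take both positive and
negative values on $[0,e_0]$.

Let $\theta_e(t)$ be the continuous argument of $v_e'+\sqrt{-1}\,\Omega_e^{1/2}v_e$ with $\theta_e(0)=0$. It
satisfies
\begin{equation}\label{pruefer}
 \theta_e'=\Omega_e^{1/2}+\frac{\Omega_e'}{4\Omega_e}\sin2\theta_e.
\end{equation}
By what we have just shown, there is an integer $j$ such that
\begin{equation}\label{trap}
 |\theta_e(\pi)-j\pi|\le\pi/2\qquad\text{for all }e\in[0,e_0].
\end{equation}
We have $\theta_0(\pi)=\pi\sqrt{1+\kappa}$, so $\theta_e(\pi)\le\pi\sqrt\kappa+2\pi$. On $[0,\pi]$ the function
$\Omega_e$ is nondecreasing, and $\Omega_e(\pi)/\Omega_e(0)\le(1+e)/(1-e)$. Integrating (\ref{pruefer}) we obtain
\begin{equation}\label{rot}
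 \sqrt\kappa\,\Big(\int_0^\pi\rho_e^{1/2}dt-\pi\Big)\le2\pi+\frac14\log\frac{1+e}{1-e},\qquad0\le e\le e_0.
\end{equation}
By the binomial series, the bracket is at least $3\pi e^2/16$. Taking $e=e_0/2$ proves the first claim.

Next we use $1+e\cos t\le1-e+(\pi-t)^2/2$. It shows that the integral in (\ref{rot}) is at least
$2^{-1/2}\log\frac1{1-e}$. Since $2^{-1/2}>1/4$, there is an absolute $\bar e<1$ such that $e_0\ge\bar e$ implies
$\kappa\le1$. In that case $\pi<\theta_0(\pi)<3\pi/2$, so $j=1$ in (\ref{trap}).

Now let $e=e_0\ge\bar e$, let $t_1$ be the first positive zero of $v_e$, and put $h=\pi-t_1$. As
$\Omega_e\ge1+\kappa/2$, Sturm's comparison theorem gives $h\ge\pi(1-(1+\kappa/2)^{-1/2})\ge\kappa/2$. By
(\ref{pruefer}), the angle $\theta_e$ crosses multiples of $\pi/2$ only upwards. Therefore
$\pi\le\theta_e\le3\pi/2$ on $[t_1,\pi]$. On this interval $\zeta=-v_e$ is nonnegative, nondecreasing and concave,
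and $\zeta(\pi)>0$. Hence
$$ \frac{\zeta(\pi)}h\int_{t_1}^\pi(t-t_1)^2\Omega_e\,dt\le\int_{t_1}^\pi(t-t_1)\Omega_e\zeta\,dt
   =\zeta(\pi)-h\zeta'(\pi)\le\zeta(\pi). $$
We may assume $\kappa\ge4\sqrt{1-e}$, since otherwise there is nothing to prove. For $0\le\pi-t\le\sqrt{1-e}$ we
then have $t-t_1\ge h/2$ and $\Omega_e\ge\kappa/(2(1-e))$. So the last display gives $h\kappa\le8\sqrt{1-e}$, and
thus $\kappa^2\le16\sqrt{1-e}$. \hb

{\bf Proof of (i) of Theorem \ref{T3}.} By Proposition \ref{P6} and Lemma \ref{L2.1}(i), we have
$1+a_i\le Ce_0^{-4}$ for all $i$. Now apply Theorem \ref{T4} and (\ref{m1}). \hb

\section{The limiting case $e_0\to1$}\label{sec:7}

Consider a sequence of normalized central configurations, indexed by $n$, whose EREs are stable in space for all
$e\in[0,e_n]$, where $e_n\to1$. The number $N\ge3$ of bodies may vary with $n$. We omit the index $n$ and pass to
subsequences freely.

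By Proposition \ref{P6} we have $\kappa\to0$. So we may assume $a_i\le2$ for all $i$. Then (\ref{cc}) and
H\"older's inequality give $|c_i|\le\sum_{j\ne i}m_jr_{ij}^{-2}\le a_i^{2/3}\le2$. We shall use the function
$$ \psi(r)=(r^{-3}-1)(1-r^2), $$
which is positive on $(0,\infty)$ except at $r=1$.

\begin{lemma}\label{L7.1}
Along a subsequence there is an $h\in\{1,2,3\}$ such that $m_l\to\bar m_l>0$ and $c_l\to\bar c_l$ for $l\le h$, the
points $\bar c_l$ have mutual distances $1$, and $\mu=\sum_{i>h}m_i\to0$.
\end{lemma}

{\bf Proof.} Multiplying (\ref{cc}) by $m_ic_i$ and summing gives $\sum_{i\ne j}m_im_j(r_{ij}^{-1}-r_{ij}^2)=0$.
Together with Lemma \ref{L2.1}(i), this yields
\begin{equation}\label{psi}
 \sum_{i\ne j}m_im_j\psi(r_{ij})=\sum_im_i\big(a_i-(1-m_i)\big)\le\kappa\to0.
\end{equation}
We may assume that the probability measures $\sum m_i\delta_{c_i}$ converge weakly. By (\ref{psi}), any two
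distinct points in the support of the limit are at distance $1$. So the support has at most three points.

Let one of them have mass $\bar m$, and consider only the bodies within distance $1/4$ of it. Their total mass
tends to $\bar m$. Since $\psi\ge1$ on $(0,1/2]$, (\ref{psi}) shows that $\sum_{i\ne j}m_im_j\to0$ for these
bodies. Hence $\sum m_i^2\to\bar m^2$, and the largest of their masses tends to $\bar m$. \hb

We call the bodies $i>h$ {\it light}, and for them we put $a_i'=\sum_{j>h,\,j\ne i}m_jr_{ij}^{-3}$.

\begin{lemma}\label{L7.2}
Uniformly over the light bodies $i$, we have $a_i'\to0$ and $r_{il}\to1$ for every $l\le h$.
\end{lemma}

{\bf Proof.} It suffices to consider a sequence of light bodies $i=i(n)$ for which $c_i\to x$ and $a_i'\to a'$.
Let $r_l=|x-\bar c_l|$, which is positive because $m_lr_{il}^{-3}\le2$. Put $s_l=\bar m_l(r_l^{-3}-1)$.
Equation (\ref{cc}) can be written as $\sum_{j\ne i}m_j(r_{ij}^{-3}-1)(c_i-c_j)=0$. By H\"older's inequality, the
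light bodies contribute at most $a_i^{2/3}\mu^{1/3}+4\mu\to0$ to this sum. Using also $a_i\le1+\kappa$, we find
\begin{equation}\label{lim}
 \sum_ls_l(x-\bar c_l)=0,\qquad\sum_ls_l+a'\le0.
\end{equation}
For $k\le h$ we have $2(x-\bar c_l)\cdot(x-\bar c_k)=r_l^2+r_k^2-1+\delta_{kl}$. So (\ref{lim}) gives
$$ s_k=\sum_l\bar m_l\psi(r_l)-r_k^2\sum_ls_l\ge0. $$
The inequality in (\ref{lim}) now forces $a'=0$ and $s_k=0$ for all $k$. \hb

{\bf Proof of (ii) of Theorem \ref{T3}.} If the statement fails for some $\ep>0$, then there is a sequence as above
in which every member violates the conclusion. If $h=1$, then Lemmas \ref{L7.1} and \ref{L7.2} give $m_1\to1$ and
$\max_{i\ge2}|r_{1i}-1|\to0$, a contradiction. It remains to exclude $h=3$ and $h=2$.

{\it The case $h=3$.} No point of the plane is at distance $1$ from all three vertices of a unit equilateral
triangle. By Lemma \ref{L7.2}, we have $N=3$ for large $n$. So $K$ converges to the operator of a Lagrange triangle
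with $\beta>0$. By Theorem \ref{THLS}, the limit of (\ref{planar}) has a multiplier off the unit circle at some
fixed $e<1$. By continuity the same holds for large $n$. This is impossible once $e_n>e$.

{\it The case $h=2$.} Every light body approaches one of the two points at distance $1$ from both $\bar c_1$ and
$\bar c_2$. Let $x$ be one of these points and $n_l=x-\bar c_l$. The symmetric matrix
$$ \bar K=I_2+\sum_{l=1}^2\bar m_l(3n_ln_l^T-I_2)=3\sum_{l=1}^2\bar m_ln_ln_l^T $$
has trace $3$ and determinant $\beta/4$, where $\beta=27\bar m_1\bar m_2\in(0,9)$. Its eigenvalues are therefore
$(3\pm\sqrt{9-\beta})/2>0$.

We show that two different light bodies $i$ and $j$ cannot both tend to $x$. Let
$Y(u)=u-\sum_{l\le2}m_lg(u-c_l,0)$ for $u\in\R^2$. On the segment from $c_i$ to $c_j$ the derivative of $Y$ would
tend uniformly to $\bar K$. So $|Y(c_i)-Y(c_j)|/r_{ij}$ would stay away from zero. On the other hand, (\ref{cc})
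says that $Y(c_i)=\sum_{k>2,\,k\ne i}m_kg(c_i-c_k,0)$, and similarly for $j$. By (\ref{g2}) and Lemma \ref{L7.2},
$$ \frac{|Y(c_i)-Y(c_j)|}{r_{ij}}\le\frac{m_i+m_j}{r_{ij}^3}+C\sum_{k>2,\ k\ne i,j}m_k(r_{ik}^{-3}+r_{jk}^{-3})
   \le C(a_i'+a_j')\to0, $$
a contradiction.

Hence along a subsequence $N$ is constant and equal to $3$ or $4$, and the bodies converge to distinct points. In
the standard coordinates the matrix $K$ of (\ref{AK}) converges. Since $m_3\to0$, the plane of variations which
move only the third body is invariant under the limit matrix and under $J$. On this plane the limit matrix acts as
$\bar K$. After a constant rotation, the limit of (\ref{planar}) thus contains (\ref{lag}) as an invariant
subsystem. Theorem \ref{THLS} leads to a contradiction as in the case $h=3$. The proof is complete. \hb

\section{More observations}\label{sec:8}

\begin{itemize}
\item[(i)] Inequality (\ref{general}) holds without any stability assumption, and so it measures the instability.
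Every relative equilibrium has a characteristic exponent whose real part, in units of the angular velocity, is
at least $C^{-1}\big(\sum(m_i/M)^{1/3}\big)^{1/b}-\log2N$.

\item[(ii)] For equal masses, Theorem \ref{T2} gives $|\mathcal E|\le C(e_0)N^{-2/(3b)}\log N$ for every planar
central configuration. For the regular polygon $\mathcal E$ is empty by \cite{OW}. We do not know whether it is
empty for all configurations.

\item[(iii)] The hypothesis of Theorem \ref{T3} can be met for every $e_0<1$. For Lagrange's triangle $A$ has the
eigenvalues $0,1,1$, so all normal multipliers equal $1$. Its planar part is stable on $[0,e_0]$ when $\beta$ is
small, by Theorem 1.2 of \cite{HLS}.

\item[(iv)] The logarithm in Theorem \ref{T1} comes only from Proposition \ref{P3}, where the Coriolis term is
treated as a bounded perturbation of a normal matrix. Kahan (\cite{Ka}) showed that a bounded perturbation of a
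Hermitian matrix of order $N$ can move its ordered eigenvalues by a multiple of $\log N$. We therefore expect that
removing the logarithm at $e=0$ requires further geometric information. It would give $M\le Cm_1$ for all stable
relative equilibria, which seems to be the natural next step towards (\ref{ten}).
\end{itemize}

It would also be interesting to know whether Theorem \ref{T3} holds with stability in the plane in place of
stability in space, and to find the optimal rate at which $(m_2+\dots+m_N)/m_1$ tends to zero as $e_0\to1$.

\end{document}
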